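\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\baselinestretch}{1.1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ex}{{\mathbb E}\,}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\Rl}{R_{\rm loc}}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\subsec}[1]{\par\bigskip\noindent{\it #1}\par\medskip\noindent}
\allowdisplaybreaks

\begin{document}

\title{Approximation entropy and the Holevo bound in the visible
compression of mixed quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\rho_x)$ be an ensemble of density matrices on $\C^d$ with Holevo
quantity $\chi$. A sender who knows the labels of a long sequence of
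independent signals needs a message of size at least $\chi$ per signal
to reproduce them elsewhere. The mixed state compression problem asks
whether $\chi$ is enough when errors are measured one signal at a time,
or when shared randomness is free. We settle this question by treating
a code as an approximate completely positive factorization and adapting
the local state entropy and the variational inequality of Kerr and
Pinzari. For a finite ensemble the rate $\chi$ is attainable if and
only if all of the Koashi--Imoto components are pure. In particular it
is unattainable for any two noncommuting qubit states which are not
both pure.

We also determine the size of the failure. The optimal rate for the
unitary orbit of a density matrix $\rho$ is
$(1-(\Tr\rho^{1/2})^2/d)\log d$, and the largest optimal rate among
ensembles with $\chi\leq c$ is $(1-e^{-c})\log d$, in both cases up to
a uniform error $O(\log\log d)$.
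\end{abstract}

\section{Introduction}

Let $(\rho_x)$ be a family of density matrices on $\C^d$ indexed by a
random label $x$, and let $\bar\rho$ be its mean. Schumacher's coding
theorem \cite{S} says that, if the $\rho_x$ are pure, then $n$
independent signals can be stored with small error in a Hilbert space
of dimension about $e^{nS(\bar\rho)}$, where $S$ is the von Neumann
entropy, and that this exponent is optimal. For mixed signals one can
sometimes do better. Horodecki \cite{Ho1} and Barnum, Caves, Fuchs,
Jozsa, and Schumacher \cite{BCFJS} showed that the rate is always at
least the Holevo quantity
$$\chi=S(\bar\rho)-\Ex S(\rho_x),$$
and raised the question of whether this bound can be reached (see also
Chapter 5 of \cite{Pr}). The {\it blind} case, in which the sender
holds the signals without knowing their labels, was solved by Koashi
and Imoto \cite{KI1}. In the {\it visible} case the sender knows the
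labels. Here $\chi$ is attainable for commuting states, provided that
the two parties share randomness or that the error is measured on each
signal separately \cite{DVC, W1, BSST}. It is attainable for arbitrary
states if they share entanglement \cite{BHLSW, BDHSW}. What remains is
the question for noncommuting states without entanglement, discussed in
\cite{BCFJS} and, with shared randomness, by Winter \cite{W1}.

Two lines of work come close to this question. Horodecki \cite{Ho2} and
Hayashi \cite{Ha} expressed the visible rate for block error without
shared randomness as a limit of optimization problems over longer and
longer blocks, and Khanian, Kuroiwa, and Leung \cite{KKL} did the same
for the error per signal. These formulas do not say when the limit
equals $\chi$. Jain, Radhakrishnan, and Sen \cite{JRS} and Bab
Hadiashar and Nayak \cite{BN} used random subspaces to build ensembles
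with small $\chi$ for which a {\it single} signal can hardly be
compressed. Such bounds do not carry over to long blocks, where, as we
shall see, the same ensembles can be compressed by a constant factor.
As far as we know, the asymptotic question has remained open. Our
purpose is to answer it for every finite ensemble, and to find how
large the rate can be for a given value of $\chi$.

The method comes from noncommutative dynamics. Voiculescu \cite{V} and
Brown \cite{B} define entropy by factoring a map approximately through
a finite-dimensional algebra, as $\psi\circ\phi$, and recording the
rank of that algebra. Kerr and Pinzari \cite{KP} extract two finer
quantities from such a factorization (see \cite{Ch, NS} for the nuclear
versions). One is the entropy of the state induced on the
finite-dimensional algebra, which they place between the mutual entropy
of a classical coupling and the logarithm of the rank. The other is the
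partition function $\Tr e^{\phi(a)}$, in which the completely positive
map acts before the exponential, and which bounds entropy plus energy.
A visible code is a factorization of this kind, and $\chi$ is a mutual
entropy. We use the first quantity to decide when $\chi$ is attained,
and a weighted form of the second to measure the gap.

In Sect.\ 2 we define the local state approximation entropy $hm$ of an
ensemble. It is a lower bound for the compression rate under either
error criterion, with or without shared randomness. In Sect.\ 3 we show
that a code of any length yields an extension of a single signal which
obeys three entropy inequalities at once. The first of these gives the
Holevo bound, and our lower bounds come from playing it against the
other two. The same section contains the constructions of codes that we
need.

In Sect.\ 4 we prove that a finite ensemble can be compressed at the
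rate $\chi$ if and only if its Koashi--Imoto components are pure
(Theorem 4.2). Thus the two known cases, pure states and commuting
states, together with their combinations, are the only ones. If one of
the states is invertible, then $\chi$ is attainable exactly when all of
the states commute.

Sect.\ 5 is devoted to a bound on the partition function of a randomly
rotated potential and to the resulting variational inequality. In
Sect.\ 6 we apply it to the unitary orbit of an arbitrary density
matrix $\rho$, whose rate turns out to be
$$\Big(1-\frac{(\Tr\rho^{1/2})^2}{d}\Big)\log d+O(\log\log d)$$
(Theorem 6.1). For a normalized projection of rank $d/2$ this is about
$\frac12\log d$, although $\chi=\log2$. We deduce that the largest rate
compatible with $\chi\leq c$ is $(1-e^{-c})\log d+O(\log\log d)$, and
we finish with a lower bound on the entanglement consumed by assisted
protocols. We do not obtain a closed formula for the rate of a general
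ensemble.

\section{Approximation entropy of a source}

\noindent{\it 1.\ Sources and codes}\medskip

\noindent All Hilbert spaces are finite-dimensional and all logarithms
are natural. We write $\Tr$ for the usual trace and $\tr=d^{-1}\Tr$ for
the tracial state of $M_d$. A {\it channel} is a completely positive
trace-preserving map, that is, the adjoint of a unital completely
positive (u.c.p.) map.

A {\it source} $\E$ consists of a probability space $(X,\mu)$ and a
measurable family $(\rho_x)_{x\in X}$ of density matrices on $B=\C^d$.
It is {\it finite} if $X$ is finite and each point has positive mass.
We put $\bar\rho=\Ex\rho_x$ and $\chi(\E)=S(\bar\rho)-\Ex S(\rho_x)$.

A {\it factorization} of length $n$ and rank $K$ is a pair of u.c.p.\
maps
$$M_d^{\otimes n}\stackrel{\phi}{\longrightarrow}M_K
\stackrel{\psi}{\longrightarrow}L^\infty(X^n,\mu^n).$$
We have $\psi(b)(\bx)=\Tr(\xi_\bx b)$ for a measurable family of
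density matrices $\xi_\bx$. On seeing $\bx=(x_1,\dots,x_n)$ the sender
transmits $\xi_\bx$, and the receiver applies the channel $\phi^*$. A
{\it code} is a finite family $(\phi_\omega,\psi_\omega)$ of
factorizations with the same $n$ and $K$, together with probabilities
$\pi_\omega$. The index $\omega$ is a random seed known to both
parties. The output of the code is
$$\hat\rho_\bx=\sum_\omega\pi_\omega\,\phi_\omega^*(\xi_{\omega,\bx}),$$
and we denote its $j$th marginal by $\hat\rho_\bx^{(j)}$. The
{\it global error} and the {\it local error} are, respectively,
$$\Ex\big\|\hat\rho_\bx-\rho_{x_1}\otimes\dots\otimes\rho_{x_n}\big\|_1,
\qquad
\frac1n\sum_{j=1}^n\Ex\big\|\hat\rho_\bx^{(j)}-\rho_{x_j}\big\|_1 .$$
The second is at most the first. Using fidelity in place of the trace
norm would give the same notions of vanishing error. Following
Definition 4.1 of \cite{KP}, we take as the {\it entropy} of the code
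$$\sum_\omega\pi_\omega\,S(\mu^n\circ\psi_\omega)
=\sum_\omega\pi_\omega\,S(\Ex\xi_{\omega,\bx}).$$

\begin{stm}{Definition 2.1}
Let $cpe(\E,n,\delta)$ be the infimum of the entropies of the codes of
length $n$ with local error at most $\delta$, and set
$$hm(\E,\delta)=\inf_n\frac1n\,cpe(\E,n,\delta),\qquad
hm(\E)=\sup_{\delta>0}hm(\E,\delta).$$
Let $R(\E)$ be the infimum of $\limsup_n\frac1n\log K_n$ over all
sequences of codes of length $n$ and rank $K_n$ whose global error
tends to zero. Let $\Rl(\E)$ be the same infimum over sequences of
single factorizations whose local error tends to zero.
\end{stm}

Thus $R$ is the rate for block error with free shared randomness, and
$\Rl$ is the rate for error per signal with no shared resource. The
problem is whether either of them equals $\chi$.

\begin{stm}{Proposition 2.2}
We have $hm(\E)\leq\Rl(\E)\leq R(\E)\leq\log d$.
\end{stm}

\begin{pf}
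The first inequality holds because a state on $M_K$ has entropy at most
$\log K$, and the last is obtained by sending the signals themselves.
For the middle one, take a code with global error $\delta$ and draw
independent seeds $\omega_1,\dots,\omega_n$. Then
$\phi=\bigoplus_i\phi_{\omega_i}$ and
$\xi_\bx=\frac1n\bigoplus_i\xi_{\omega_i,\bx}$ define a factorization
of rank $nK$. The $j$th marginal of its output is an average of $n$
independent density matrices with mean $\hat\rho^{(j)}_\bx$. Its
expected distance from this mean is at most $n^{-1/2}$ in the
Hilbert--Schmidt norm, and hence at most $(d/n)^{1/2}$ in the trace
norm. Some choice of the seeds therefore gives local error at most
$\delta+(d/n)^{1/2}$.
\end{pf}

\noindent{\it Remark.} The same sampling applies to a seed taking
infinitely many values, and so our lower bounds cover such seeds as
well.

\subsec{2.\ Entropy inequalities}%
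Let $(\sigma_x)$ be a measurable family of states on a tensor product,
with mean $\bar\sigma$. We denote tensor products of spaces by
juxtaposition and marginals by superscripts, and we write
\begin{gather*}
S(A)=S(\bar\sigma^A),\qquad S(A|A')=S(AA')-S(A'),\\
I(X:A)=S(\bar\sigma^A)-\Ex S(\sigma_x^A)=\Ex D(\sigma^A_x\,\|\,\bar\sigma^A),
\end{gather*}
where $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$. Conditioning on
$X$ means computing in $\sigma_x$ and then averaging over $x$. If
$(z_c)$ are orthogonal projections on $B$ with sum $1$, then
{\it measuring} them replaces a state $\sigma$ by
$\sum_cz_c\sigma z_c\otimes|c\rangle\langle c|$. The new factor is
called $C$, and any quantity which involves $C$ refers to the measured
state.

We shall use the following facts. The first two are standard
consequences of strong subadditivity \cite{OP}.
\begin{description}
\item{\rm (E1)} $I(X:A)$ is convex in the family $(\sigma_x)$ and does
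not increase when a channel acts on $A$. If the label consists of
independent parts $X_1,\dots,X_n$, then
$\sum_jI(X_j:A)\leq I(X_1\cdots X_n:A)$.
\item{\rm (E2)} $S(B|F)$ is concave in the state, is at most
$\log\dim B$, and does not decrease when a channel acts on $F$.
Moreover $S(B)-S(F)\leq S(BF)$, and $S(B|F_1)+S(B|F_2)\geq0$ for every
state on $BF_1F_2$.
\item{\rm (E3)} (Alicki and Fannes \cite{AF}.) $S(B|F)$ is uniformly
continuous for the trace norm, with a modulus depending only on
$\dim B$.
\item{\rm (E4)} (Fawzi and Renner \cite{FR}.) If $X$ is finite and the
$\sigma_x$ are states on $BF$, there is a channel $\Gamma$ from $B$ to
$BF$ such that
$$\Ex\|\sigma_x-\Gamma(\sigma_x^B)\|_1\leq2\big(I(X:BF)-I(X:B)\big)^{1/2}.$$
\end{description}

\section{Basic properties}

Composing the decoder with a tensor power of a channel gives the
following.

\begin{stm}{Proposition 3.1}
(Monotonicity) None of $\chi$, $hm$, $\Rl$, and $R$ increases when the
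source $(\rho_x)$ is replaced by $(T(\rho_x))$ for a channel $T$.
\end{stm}

We next pass from a block to a single signal. This is where the entropy
of the local state is more useful than the rank, since it can be split
by the chain rule in several ways. Part (c) is a form of the monogamy
argument for squashed entanglement \cite{CW, KoW}, and (d) rests on an
inequality of the type proved in \cite{SWW}.

\begin{stm}{Proposition 3.2}
Suppose that $r>hm(\E,\delta)$. Then there are a space $F=F_1F_2$ and a
measurable family $(\sigma_x)_{x\in X}$ of states on $BF$ such that
\begin{description}
\item{\rm (a)} $\Ex\|\sigma_x^B-\rho_x\|_1\leq\delta$;
\item{\rm (b)} $I(X:BF)\leq r$;
\item{\rm (c)} $S(B|F_1)+S(B|F_2)\leq2r$;
\item{\rm (d)} $I(X:C)+S(B|FC)\leq r$ for every family $(z_c)$ of
orthogonal projections on $B$ with sum $1$.
\end{description}
\end{stm}

\begin{pf}
Choose a code of some length $n$ with local error at most $\delta$ and
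entropy at most $nr$. Fix $\omega$ and put
$s_\omega=S(\Ex\xi_{\omega,\bx})$. By Stinespring's theorem
$\phi_\omega(a)=V^*(a\otimes1)V$ for an isometry $V:\C^K\to B^nE$,
where $B^n=B_1\cdots B_n$. We may use the same $E$ for all $\omega$.
The states $\tau_\bx=V\xi_{\omega,\bx}V^*$ extend
$\phi_\omega^*(\xi_{\omega,\bx})$ and satisfy $S(B^nE)=s_\omega$. By
(E1),
$$\sum_jI(X_j:B^nE)\leq I(X^n:B^nE)\leq s_\omega.\eqno(3.1)$$
Telescoping in both directions and using (E2), we get
$$\sum_j\big(S(B_j|EB_{<j})+S(B_j|B_{>j})\big)
=S(B^nE)-S(E)+S(B^n)\leq2s_\omega.\eqno(3.2)$$

Now measure $(z_c)$ on every $B_j$. A projective measurement does not
increase the entropy of a state $\tau$ on average over the outcomes.
Indeed $z\tau z$ has the same nonzero eigenvalues as
$\tau^{1/2}z\tau^{1/2}$, the latter operators sum to $\tau$, and $S$ is
concave. Together with (E1) this gives
\begin{align*}
s_\omega&=I(X^n:B^nE)+\Ex S(\tau_\bx)\\
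&\geq I(X^n:B^nEC^n)+S(B^nE|C^nX^n)\\
&=I(X^n:C^n)+S(B^nE|C^n)\\
&\geq\sum_j\big(I(X_j:C_j)+S(B_j|EB_{<j}C^n)\big),
\end{align*}
where in the last step we dropped $S(E|C^n)\geq0$. If only the $j$th
signal has been measured, then $EB_{<j}C^n$ is obtained from
$EB_{\neq j}C_j$ by a channel. Hence
$$\sum_j\big(I(X_j:C_j)+S(B_j|EB_{\neq j}C_j)\big)\leq s_\omega,
\eqno(3.3)$$
with only $B_j$ measured in the $j$th term.

Let $\sigma_x^{\omega,j}$ be the mean of $\tau_\bx$ over all
coordinates but the $j$th, which is set equal to $x$. Identify $B_j$
with $B$ and put
$$F_1=\bigoplus_{\omega,j}EB_{<j},\qquad
F_2=\bigoplus_{\omega,j}B_{>j},\qquad
\sigma_x=\sum_{\omega,j}\frac{\pi_\omega}{n}\,\sigma_x^{\omega,j},$$
where $\sigma_x^{\omega,j}$ occupies the summand $(\omega,j)$ of both
$F_1$ and $F_2$. The triangle inequality gives (a). The pair
$(\omega,j)$ is independent of $x$ and can be read from either $F_1$ or
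$F_2$. Thus $I(X:BF)$, $S(B|F_1)$, $S(B|F_2)$, and $S(B|FC)$ are the
averages over $(\omega,j)$ of the corresponding quantities for
$(\sigma_x^{\omega,j})$, while $I(X:C)$ is at most the corresponding
average by convexity. Since $\sum_\omega\pi_\omega s_\omega\leq nr$,
parts (b), (c), and (d) follow from (3.1), (3.2), and (3.3).
\end{pf}

Parts (a) and (b) and the uniform continuity of $S$ on the states of
$M_d$ recover the Holevo bound, in the form corresponding to Prop.\
4.10 of \cite{KP}.

\begin{stm}{Corollary 3.3}
We have $\chi(\E)\leq hm(\E)$.
\end{stm}

Our upper bounds combine classical channel simulation
\cite{DVC, W1, BSST} with Schumacher coding, as in the trade-off codes
of \cite{HJW}. We include the argument since $X$ need not be finite.

\begin{stm}{Proposition 3.4}
Suppose that
$\rho_x=\sum_uq(u|x)|\eta_{x,u}\rangle\langle\eta_{x,u}|$, where $u$
runs over a finite set and the probabilities $q(u|x)$ and unit vectors
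$\eta_{x,u}$ are measurable in $x$. Let $U$ have conditional law
$q(\cdot|x)$, and define $q(u)=\Ex q(u|x)$ and
$\theta_u=q(u)^{-1}\Ex q(u|x)|\eta_{x,u}\rangle\langle\eta_{x,u}|$,
omitting those $u$ with $q(u)=0$. Then
$$R(\E)\leq I(X:U)+\sum_uq(u)S(\theta_u).$$
\end{stm}

\begin{pf}
Call the two terms on the right $I$ and $s$, and let $\epsilon>0$. For
words $\bx$ and $\bu$ of length $n$ we define $q(\bu)$, $q(\bu|\bx)$,
$\eta_{\bx,\bu}$, and $\theta_\bu$ as products. Let $P_\bu$ be the
spectral projection of $\theta_\bu$ for $[e^{-n(s+\epsilon)},1]$. Its
rank is at most $e^{n(s+\epsilon)}$. Put
$\ell(\bx,\bu)=e^{-n(I+\epsilon)}q(\bu|\bx)/q(\bu)$, and let $p(\bx)$
be the probability under $q(\cdot|\bx)$ that $\ell(\bx,\bu)\leq1$. The
law of large numbers gives
$$\Ex p(\bx)\to1,\qquad
\Ex\sum_\bu q(\bu|\bx)\|P_\bu\eta_{\bx,\bu}\|^2
=\sum_\bu q(\bu)\Tr(P_\bu\theta_\bu)\to1.\eqno(3.4)$$

The seed is a list of $N=\lceil e^{n(I+2\epsilon)}\rceil$ independent
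words $\bu_i$ with law $q$. The sender goes through the list and
accepts $\bu_i$ with probability $\ell(\bx,\bu_i)$ if this number is at
most $1$, and with probability zero otherwise. The first accepted word
is selected, or $\bu_1$ if there is none. Each trial succeeds with
probability $p(\bx)e^{-n(I+\epsilon)}$, and an accepted word has law
$q(\cdot|\bx)$ conditioned on $\ell\leq1$. So the law of the selected
word is within
$$1-p(\bx)+\exp(-p(\bx)e^{n\epsilon})$$
of $q(\cdot|\bx)$ in total variation.

The message space is $\bigoplus_{i=1}^NP_{\bu_i}B^n$, embedded in a
fixed space of dimension $\lfloor Ne^{n(s+\epsilon)}\rfloor$. Having
selected $\bu=\bu_i$, the sender transmits the normalization of
$P_\bu\eta_{\bx,\bu}$ in the $i$th summand, or any state if this vector
vanishes. The receiver measures $i$ and includes that summand into
$B^n$. The result is within $2(1-\|P_\bu\eta_{\bx,\bu}\|^2)^{1/2}$ of
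$|\eta_{\bx,\bu}\rangle\langle\eta_{\bx,\bu}|$ in trace norm. By (3.4)
the global error tends to zero, and so $R(\E)\leq I+s+3\epsilon$.
\end{pf}

\begin{stm}{Proposition 3.5}
Let $(e_u)$ be an orthonormal eigenbasis for $\bar\rho$, let $U$ have
conditional law $q(u|x)=\langle e_u,\rho_xe_u\rangle$, and set
$f=\Ex(\Tr\rho_x^{1/2}\bar\rho^{1/2})^2$. Then, with $\chi=\chi(\E)$,
$$R(\E)\leq(1-f)\log d+I(X:U)+\log2\leq(1-e^{-\chi})\log d+\chi+\log2.$$
\end{stm}

\begin{pf}
Apply Prop.\ 3.4 with $\eta_{x,u}=q(u|x)^{-1/2}\rho_x^{1/2}e_u$
whenever $q(u|x)>0$. The entropy of $\theta_u$ is at most that of its
diagonal, and hence at most
$\log2+(1-\langle e_u,\theta_ue_u\rangle)\log d$. Since the $q(u)$ are
the eigenvalues of $\bar\rho$, the Cauchy--Schwarz inequality gives
$$\sum_uq(u)\langle e_u,\theta_ue_u\rangle
=\Ex\sum_u\langle e_u,\rho_x^{1/2}e_u\rangle^2
\geq\Ex\Big(\sum_uq(u)^{1/2}\langle e_u,\rho_x^{1/2}e_u\rangle\Big)^2=f.$$
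This proves the first inequality. For the second, $I(X:U)\leq\chi$ by
(E1). If $\rho_x$ has nonzero eigenvalues $p_i$ with eigenvectors
$\zeta_i$, then by Jensen's inequality
$$\Tr\rho_x^{1/2}\bar\rho^{1/2}
=\sum_{i,u}p_i|\langle\zeta_i,e_u\rangle|^2\big(q(u)/p_i\big)^{1/2}
\geq e^{-D(\rho_x\|\bar\rho)/2}.$$
A second application of Jensen's inequality yields $f\geq e^{-\chi}$.
\end{pf}

\section{Attainment of the Holevo bound}

Throughout this section the source is finite. The following structure
theorem is due to Koashi and Imoto (see also the appendix of
\cite{HJPW}).

\begin{stm}{Theorem 4.1}
{\rm\cite{KI2}} The support of $\bar\rho$ has a decomposition
$\bigoplus_cQ_c\otimes N_c$ with the following properties.
\begin{description}
\item{\rm (a)} $\rho_x=\bigoplus_cq(c|x)\,\rho_{x,c}\otimes\nu_c$,
where $q(\cdot|x)$ is a probability vector, $\rho_{x,c}$ is a state on
$Q_c$, and $\nu_c$ is a state on $N_c$ which does not depend on $x$.
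\item{\rm (b)} If a channel $T$ on this space fixes every $\rho_x$,
then $T^*$ fixes every element of $\bigoplus_c{\mathcal B}(Q_c)\otimes1$.
\end{description}
\end{stm}

We call the states $\rho_{x,c}$ with $q(c|x)>0$ the {\it components} of
the source. The answer to the compression problem is as follows.

\begin{stm}{Theorem 4.2}
Let $\E$ be a finite source. If all of its components are pure, then
$$\chi(\E)=hm(\E)=\Rl(\E)=R(\E).$$
Otherwise
$$\chi(\E)<hm(\E)\leq\Rl(\E)\leq R(\E).$$
\end{stm}

We first remove the factors $N_c$. The {\it reduced source} is the
family $\rho'_x=\bigoplus_cq(c|x)\rho_{x,c}$ on $B'=\bigoplus_cQ_c$.
Let $z_c$ be the projection of $B'$ onto $Q_c$. Let $\alpha$ be the
channel which compresses to the blocks $Q_c\otimes N_c$ and traces out
$N_c$, and let $\beta$ be the channel which compresses to the blocks
$Q_c$ and appends $\nu_c$. Then $\alpha(\rho_x)=\rho_x'$ and
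$\beta(\rho_x')=\rho_x$. By Prop.\ 3.1, with $\alpha$ extended in any
way off the support of $\bar\rho$, the two sources have the same
$\chi$, $hm$, $\Rl$, and $R$. Write the mean of the reduced source as
$\bigoplus_cq(c)\bar\rho_c$, and let $I_0$ be the mutual information of
$x$ and $c$ under $\mu(x)q(c|x)$. Computing the entropies block by
block, we find
$$\chi(\E)=I_0+\sum_cq(c)S(\bar\rho_c)-\Ex\sum_cq(c|x)S(\rho_{x,c}).
\eqno(4.1)$$

\begin{stm}{Lemma 4.3}
Let $W:B'\to B'E$ be an isometry such that the channel
$T=\Tr_E(W\cdot W^*)$ fixes every $\rho_x'$. Then there are unit
vectors $y_c\in E$ such that $W\zeta=\zeta\otimes y_c$ for all
$\zeta\in Q_c$.
\end{stm}

\begin{pf}
The channel $\beta T\alpha$ fixes every $\rho_x$, so that Theorem
4.1(b) gives $z_cT^*(a)z_c=a$ for $a\in{\mathcal B}(Q_c)$. If $a$ is a
unitary of $Q_c$, extended by zero, and $\zeta\in Q_c$ is a unit
vector, then
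$$\langle Wa\zeta,(a\otimes1)W\zeta\rangle
=\langle a\zeta,T^*(a)\zeta\rangle=1.$$
Both vectors on the left have norm at most one, and so
$(a\otimes1)W\zeta=Wa\zeta$. The case $a=z_c$ shows that
$WQ_c\subset Q_c\otimes E$, and Schur's lemma gives the result.
\end{pf}

The next lemma says that an extension which carries almost no extra
information about the label can know little about $B'$ beyond the block
$c$. Compactness arguments based on Theorem 4.1 also occur in the
theory of blind compression \cite{KI1, KW}. A visible encoder is not a
channel acting on the signal, and we use (E4) to produce one.

\begin{stm}{Lemma 4.4}
For $k\in{\mathbb N}$ let $(\sigma_{k,x})$ be a family of states on
$B'F^{(k)}$. Suppose that $\sigma_{k,x}^{B'}\to\rho_x'$ for every $x$
and that $\limsup_kI(X:B'F^{(k)})\leq\chi(\E)$. Then, for the
measurement of $(z_c)$,
$$\liminf_kS(B'|F^{(k)}C)\geq\sum_cq(c)S(\bar\rho_c).$$
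\end{stm}

\begin{pf}
Pass to a subsequence along which the lower limit is a limit. By
continuity $I(X:B')\to\chi(\E)$, so that the nonnegative numbers
$I(X:B'F^{(k)})-I(X:B')$ tend to zero. By (E4) there are channels
$\Gamma_k$ from $B'$ to $B'F^{(k)}$ with
$$\|\sigma_{k,x}-\Gamma_k(\rho_x')\|_1\to0\quad\hbox{for every }x.
\eqno(4.2)$$
Fix a space $E$ of dimension $(\dim B')^2$. The channel
$T_k=\Tr_{F^{(k)}}\circ\,\Gamma_k$ on $B'$ has a Stinespring isometry
$W_k:B'\to B'E$. A dilation of $\Gamma_k$ is also a dilation of $T_k$,
and so by the uniqueness of minimal dilations
$$\Gamma_k=({\rm id}\otimes\Lambda_k)(W_k\cdot W_k^*)$$
for some channel $\Lambda_k$ from $E$ to $F^{(k)}$. Put
$\bar\rho'=\Ex\rho_x'$. Using (4.2) with (E3), and then (E2), we obtain
$$S(B'|F^{(k)}C)_{\bar\sigma_k}
=S(B'|F^{(k)}C)_{\Gamma_k(\bar\rho')}+o(1)
\geq S(B'|EC)_{W_k\bar\rho'W_k^*}+o(1).$$

Since $E$ does not depend on $k$, we may assume that $W_k$ converges to
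an isometry $W$. By (4.2) we have $T_k(\rho_x')\to\rho_x'$, so that
Lemma 4.3 applies to $W$ and
$$W\bar\rho'W^*=\sum_cq(c)\,\bar\rho_c\otimes|y_c\rangle\langle y_c|.$$
In this state $S(B'|EC)=\sum_cq(c)S(\bar\rho_c)$, and the lemma follows
by continuity.
\end{pf}

\begin{pf}[Proof of Theorem 4.2]
We work with the reduced source. By Prop.\ 2.2 and Cor.\ 3.3 we always
have $\chi\leq hm\leq\Rl\leq R$. If the components are pure, then
Prop.\ 3.4, applied with $u=c$, and (4.1) give $R\leq\chi$.

Suppose conversely that $hm=\chi$. Apply Prop.\ 3.2 with $\delta=1/k$
and $r=\chi+1/k$. By parts (a) and (b) the resulting families satisfy
the hypotheses of Lemma 4.4, and by (a) we have $I(X:C)\to I_0$.
Letting $k\to\infty$ in part (d), we get
$$I_0+\sum_cq(c)S(\bar\rho_c)\leq\chi.$$
Comparison with (4.1) shows that $\Ex\sum_cq(c|x)S(\rho_{x,c})=0$. Thus
every component is pure.
\end{pf}

\begin{stm}{Corollary 4.5}
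Let $\E$ be a finite source, and let $H$ be any one of $hm$, $\Rl$,
and $R$.
\begin{description}
\item{\rm (a)} If some $\rho_x$ is invertible, then $H(\E)=\chi(\E)$ if
and only if all of the states commute.
\item{\rm (b)} If the states generate $M_d$, then $H(\E)=\chi(\E)$ if
and only if all of them are pure.
\end{description}
\end{stm}

\begin{pf}
Sufficiency follows in both cases from Prop.\ 3.4, using a common
eigenbasis in (a) and a single value of $u$ in (b). For necessity we
may assume that the components are pure. In (a) the invertible state
has an invertible component in every block. Hence each $Q_c$ is
one-dimensional and the states commute. In (b) the states commute with
the block projections and with the projections onto
$Q_c\otimes\C\zeta$ for eigenvectors $\zeta$ of $\nu_c$. So there is a
single block, $N_c$ is one-dimensional, and the components are the
$\rho_x$ themselves.
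\end{pf}

\noindent{\it Example.} For $0<\lambda<1$ the two qubit states
$$\frac12\begin{pmatrix}1+\lambda&0\\0&1-\lambda\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&\lambda\\ \lambda&1\end{pmatrix},$$
taken with any positive probabilities, cannot be compressed at the
Holevo rate.

\section{Partition functions and a variational inequality}

The proof of Theorem 4.2 uses compactness and gives no value for the
gap. To estimate it we need to control the extensions in Prop.\ 3.2
with constants that do not depend on $F$. In this section $d\geq2$, the
label is a Haar distributed unitary $g\in U(d)$, and $a_g=gag^*$ for
$a\in M_d$.

Let $(A_i)$ be an orthonormal basis of the traceless self-adjoint
$d\times d$ matrices for the inner product $\Tr(ab)$. Adjoining
$d^{-1/2}1$ gives an orthonormal basis of $M_d$, and so for every
operator $Z$ on $BF$ we have
$$\sum_i(A_i\otimes1)Z(A_i\otimes1)=1\otimes\Tr_BZ-d^{-1}Z.\eqno(5.1)$$
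Let $G=d^{-1/2}\sum_i\gamma_iA_i$, where the $\gamma_i$ are independent
standard Gaussian variables. We begin with a comparison of Haar and
Gaussian averages in the spirit of Marcus and Pisier \cite{MP}.

\begin{stm}{Lemma 5.1}
If $0\leq a\leq1$ and $\Psi$ is a nonnegative convex function on the
self-adjoint $d\times d$ matrices, then
$\Ex\Psi(a_g-\tr(a)1)\leq\Ex\Psi(4G)$.
\end{stm}

\begin{pf}
By (5.1) we have $\Ex G^2=s^21$ with $s^2=1-d^{-2}\geq\frac34$. Wick's
formula and (5.1) give
$$\Ex\tr G^4=2s^4+d^{-2}\sum_{i,j}\tr(A_iA_jA_iA_j)
=2s^4-d^{-2}s^2\leq2s^4.$$
By H\"older's inequality,
$$\Ex\tr|G|\geq\frac{(\Ex\tr G^2)^{3/2}}{(\Ex\tr G^4)^{1/2}}
\geq\frac{s}{\sqrt2}\geq\frac12.$$
Let $\Lambda$ be the diagonal matrix of the eigenvalues
$\lambda_1\geq\dots\geq\lambda_d$ of $G$. The sequence
$k\mapsto\lambda_1+\dots+\lambda_k$ is concave, vanishes at $0$ and
$d$, and has maximum $\frac d2\tr|G|$. It is therefore at least
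$k(d-k)/d^2$ times this maximum, whence
$$\Ex(\lambda_1+\dots+\lambda_k)\geq\frac{k(d-k)}{4d}.$$
On the other hand, if $a$ has eigenvalues $a_1\geq\dots\geq a_d$, then
$$\sum_{i\leq k}(a_i-\tr a)=\Big(1-\frac kd\Big)\sum_{i\leq k}a_i
-\frac kd\sum_{i>k}a_i\leq\frac{k(d-k)}d.$$
So the traceless matrix $a-\tr(a)1$ is majorized by the traceless
matrix $4\Ex\Lambda$, and is thus a convex combination of unitary
conjugates of it. The law of $G$ is that of $g\Lambda g^*$ with $g$
independent of $\Lambda$. Convexity and the invariance of Haar measure
now give
$$\Ex\Psi(a_g-\tr(a)1)\leq\Ex\Psi\big(4g(\Ex\Lambda)g^*\big)
\leq\Ex\Psi(4G),$$
as asserted.
\end{pf}

For an operator $0\leq\Theta\leq1$ on $BF$ we define a completely
positive contraction $\phi_\Theta:M_d\to{\mathcal B}(BF)$ and a number
$v(\Theta)$ by
$$\phi_\Theta(a)=\Theta(a\otimes1)\Theta,\qquad
v(\Theta)=d^{-1}\|\Tr_B\Theta\|.$$
As in \cite{KP}, we apply the map to the potential before
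exponentiating. This is what produces the factor $v(\Theta)$ in the
following estimate.

\begin{stm}{Proposition 5.2}
If $0\leq a\leq1$, $t>0$, and $H$ is a self-adjoint operator on $BF$,
then
$$\Ex\Tr e^{H+t\phi_\Theta(a_g-\tr(a)1)}\leq e^{8t^2v(\Theta)}\Tr e^H.$$
\end{stm}

\begin{pf}
The function $b\mapsto\Tr e^{H+t\phi_\Theta(b)}$ is convex. By Lemma
5.1 the left side is at most $\Ex\Tr\exp(H+\sum_i\gamma_iY_i)$, where
$Y_i=4td^{-1/2}\phi_\Theta(A_i)$. Lieb's theorem \cite{L} states that
$Z\mapsto\Tr\exp(H'+\log Z)$ is concave on positive definite matrices
for every self-adjoint $H'$. Following Tropp \cite{T}, we apply it to
one $\gamma_i$ at a time and use $\Ex e^{\gamma_iY_i}=e^{Y_i^2/2}$ to
obtain
$$\Ex\Tr\exp\Big(H+\sum_i\gamma_iY_i\Big)
\leq\Tr\exp\Big(H+\frac12\sum_iY_i^2\Big).$$
By (5.1) and the inequality $\Theta^2\leq\Theta$,
$$\sum_iY_i^2\leq16t^2d^{-1}\,\Theta(1\otimes\Tr_B\Theta^2)\Theta
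\leq16t^2v(\Theta)1.$$
The result follows from the monotonicity of $\Tr\exp$.
\end{pf}

The argument of Prop.\ 4.14 in \cite{KP} now converts the bound on the
partition function into a bound on the energy.

\begin{stm}{Proposition 5.3}
Let $(\sigma_g)$ be a measurable family of states on $BF$ with mean
$\bar\sigma$. If $0\leq a\leq1$, $0\leq\Theta\leq1$, and $t>0$, then
$$\Ex\Tr\big(\sigma_g\phi_\Theta(a_g)\big)
\leq\tr(a)\Tr(\bar\sigma\Theta)+t^{-1}I(X:BF)+8t\,v(\Theta).$$
\end{stm}

\begin{pf}
Put $Z_g=\phi_\Theta(a_g-\tr(a)1)$ and $H=\log(\bar\sigma+\epsilon1)$
with $\epsilon>0$. The Gibbs variational inequality reads
$$S(\sigma_g)+\Tr\big(\sigma_g(H+tZ_g)\big)\leq\log\Tr e^{H+tZ_g}.$$
Average over $g$, use the concavity of the logarithm and Prop.\ 5.2,
and let $\epsilon\to0$. This gives
$$-I(X:BF)+t\,\Ex\Tr(\sigma_gZ_g)\leq8t^2v(\Theta).$$
It remains to note that
$\phi_\Theta(a_g)=Z_g+\tr(a)\Theta^2\leq Z_g+\tr(a)\Theta$.
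\end{pf}

\section{Unitarily invariant sources}

We first compute the rate of a unitary orbit, then show that the orbits
of projections are essentially the hardest sources with a given Holevo
quantity, and finally apply this to protocols which use entanglement.
Throughout, $d\geq3$ and $L=\log d$, so that $L>1$.

\subsec{1.\ The rate of an orbit}%
For a density matrix $\rho$ on $\C^d$ let $\E_\rho$ be the source
$(\rho_g)_{g\in U(d)}$ with Haar measure. Its mean is $d^{-1}1$, and so
$\chi(\E_\rho)=\log d-S(\rho)$. Set
$$f(\rho)=d^{-1}(\Tr\rho^{1/2})^2\in[d^{-1},1].$$

\begin{stm}{Theorem 6.1}
For every density matrix $\rho$ on $\C^d$ we have
\begin{align*}
hm(\E_\rho,L^{-2})&\geq(1-f(\rho))\log d-6\log\log d-12,\\
R(\E_\rho)&\leq(1-f(\rho))\log d+2\log2.
\end{align*}
In particular each of $hm(\E_\rho)$, $\Rl(\E_\rho)$, and $R(\E_\rho)$
equals $(1-f(\rho))\log d+O(\log\log d)$, uniformly in $\rho$.
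\end{stm}

The lower bound takes two steps. We show that, apart from a part of
weight about $f(\rho)$, the mean of the extension in Prop.\ 3.2 is
dominated by a moderate multiple of a product state. We then show that
this forces the conditional entropies of $B$ to be large. We write
$Z_+$ for the positive part of a self-adjoint operator $Z$.

\begin{stm}{Lemma 6.2}
Let $(\sigma_g)$ be a measurable family of states on $BF$ with
$\Ex\|\sigma_g^B-\rho_g\|_1\leq L^{-2}$ and $I(X:BF)\leq L$. Then there
is a state $\tau$ on $F$ such that
$$\Tr\big(\bar\sigma-4L^6d^{-1}1\otimes\tau\big)_+\leq f(\rho)+9/L.$$
\end{stm}

\begin{pf}
Put $y=(d\rho)^{1/2}$, so that $\tr y=f(\rho)^{1/2}$ and $\tr y^2=1$.
Let $b$ be obtained from $y$ by raising the eigenvalues below $1/L$ to
$1/L$ and lowering those above $L$ to $L$. Then $b\leq y+L^{-1}1$ and
$y^2b^{-1}\leq y+L^{-1}y^2$. Set $m=f(\rho)^{1/2}+2/L$. Since
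$\|b^{-1}\|\leq L$, we have
$$\tr b\leq m,\qquad
\Ex\Tr(\sigma_g^Bb_g^{-1})\leq\tr(y^2b^{-1})+L\cdot L^{-2}\leq m.
\eqno(6.1)$$

Let $0\leq\Theta\leq1$ be an operator on $BF$, and put
$u=\Tr(\bar\sigma\Theta)$. Expanding $Z^*Z\geq0$ for
$Z=m\,b_g^{-1/2}\otimes1-(b_g^{1/2}\otimes1)\Theta$ gives
$$2m\Theta\leq m^2\,b_g^{-1}\otimes1+\phi_\Theta(b_g).$$
Evaluate this in $\sigma_g$ and average. By (6.1) and Prop.\ 5.3,
applied with $a=b/L$ and $t=L^4$,
$$2mu\leq m^3+mu+L\big(L^{-3}+8L^4v(\Theta)\big).$$
Since $m\geq2/L$ and $m^2\leq f(\rho)+8/L$, it follows that
$$u\leq m^2+\frac1{2L}+4L^6v(\Theta)\leq f(\rho)+\frac9L+4L^6v(\Theta).$$
Now $v(\Theta)$ is the maximum of $d^{-1}\Tr((1\otimes\tau)\Theta)$
over the states $\tau$ on $F$. We have thus shown that
$$\max_{0\leq\Theta\leq1}\ \min_\tau\
\Tr\big((\bar\sigma-4L^6d^{-1}1\otimes\tau)\Theta\big)\leq f(\rho)+9/L.$$
The expression is affine in each variable and both sets are compact and
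convex. By the minimax theorem we may exchange the maximum and the
minimum, and the maximum over $\Theta$ is then the trace of the
positive part.
\end{pf}

The second step adapts the mixing argument of Alicki and Fannes
\cite{AF}, in the form given by Winter \cite{W2}.

\begin{stm}{Lemma 6.3}
Let $\sigma$ be a state on $BF_1F_2$ and $\tau$ a state on $F_1F_2$. If
$M\geq1$ and $\Tr(\sigma-Md^{-1}1\otimes\tau)_+\leq w$, then in the
state $\sigma$
$$\tfrac12\big(S(B|F_1)+S(B|F_2)\big)\geq(1-w)\log d-\log(M+1)-1.$$
\end{stm}

\begin{pf}
Consider the function $\kappa=L-\frac12(S(B|F_1)+S(B|F_2))$ on the
states of $BF_1F_2$. By (E2) it is convex with values in $[0,L]$, and
it vanishes at $d^{-1}1\otimes\tau$. The entropy of a mixture with
weights $\lambda$ and $1-\lambda$ exceeds the average entropy by an
amount between $0$ and the binary entropy $h(\lambda)$. Hence
$$\kappa(\lambda\sigma+(1-\lambda)\sigma')
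\geq\lambda\kappa(\sigma)-h(\lambda)\eqno(6.2)$$
for every state $\sigma'$.

Let $\Delta_+$ and $\Delta_-$ be the positive and negative parts of
$\sigma-Md^{-1}1\otimes\tau$. Put $z=M+\Tr\Delta_+$, so that
$1\leq z\leq M+1$. Then
$$\sigma''=z^{-1}(\sigma+\Delta_-)=z^{-1}(Md^{-1}1\otimes\tau+\Delta_+)$$
is a state. The second expression and convexity give
$\kappa(\sigma'')\leq wL/z$, while the first and (6.2) give
$\kappa(\sigma'')\geq\kappa(\sigma)/z-h(1/z)$. Therefore
$$\kappa(\sigma)\leq wL+zh(1/z)\leq wL+\log z+1,$$
which proves the lemma.
\end{pf}

\begin{pf}[Proof of Theorem 6.1]
For the lower bound we may assume that $hm(\E_\rho,L^{-2})<L$. Let
$hm(\E_\rho,L^{-2})<r\leq L$ and take the family given by Prop.\ 3.2.
By parts (a) and (b) it satisfies the hypotheses of Lemma 6.2. Part (c)
and Lemma 6.3, with $M=4L^6$ and $w=f(\rho)+9/L$, then give
$$r\geq(1-f(\rho))L-9-\log(5L^6)-1\geq(1-f(\rho))L-6\log L-12.$$

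For the upper bound we use Prop.\ 3.5, in which now $f=f(\rho)$. By
Jensen's inequality and the formula for the second moment of a
uniformly distributed rank one projection,
$$I(X:U)=\Ex\sum_uq(u|g)\log\big(d\,q(u|g)\big)
\leq\log\Big(d\,\Ex\sum_uq(u|g)^2\Big)
=\log\frac{d(1+\Tr\rho^2)}{d+1}.$$
This is at most $\log2$, and the theorem follows.
\end{pf}

\subsec{2.\ Extremal sources}%
We can now bound the rate in terms of $\chi$ and $d$, with the sharp
leading coefficient.

\begin{stm}{Corollary 6.4}
Let $c>0$. Every source $\E$ on $\C^d$ with $\chi(\E)\leq c$ satisfies
$$R(\E)\leq(1-e^{-c})\log d+\log\log d+1,$$
and there is a finite source $\E$ on $\C^d$ with $\chi(\E)\leq c$ and
$$hm(\E)\geq(1-e^{-c})\log d-6\log\log d-13.$$
\end{stm}

\begin{pf}
The first assertion follows from Prop.\ 3.5 if $c\leq\log L$, and from
$R(\E)\leq L$ otherwise.

For the second, let $\rho$ be a normalized projection of rank
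$k=\lceil de^{-c}\rceil$. Then $f(\rho)=k/d\leq e^{-c}+1/d$. Partition
$U(d)$ into finitely many Borel sets on each of which $\rho_g$ varies
by at most $\frac12L^{-2}$ in trace norm. Let $\E$ be the source whose
labels are the sets of positive measure, each carrying one of its
states $\rho_g$. Then $\chi(\E)\leq\log d-\log k\leq c$. A code for
$\E$ with local error at most $\frac12L^{-2}$ is also a code for
$\E_\rho$, with the same entropy and with local error at most $L^{-2}$.
Hence $hm(\E)\geq hm(\E_\rho,L^{-2})$, and Theorem 6.1 gives the result
because $L/d\leq1$.
\end{pf}

\noindent{\it Remark.} Taking $c=(\log d)^{-1/2}$ gives finite sources
whose Holevo quantity tends to zero while their rate tends to infinity.
Taking $c=\log\log d$ gives sources with $\chi\leq\log\log d$ for which
no code saves more than $O(\log\log d)$ per signal over sending the
signals unchanged.

\subsec{3.\ An application to entanglement-assisted compression}%
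Suppose that, besides a random seed, the two parties share for each
block of length $n$ a pure state of Schmidt rank at most $e^{ns}$, and
that the sender transmits a classical or quantum message of dimension
at most $e^{nr}$. Call $(r,s)$ {\it achievable} if the local error can
be made to tend to zero. By remote state preparation \cite{BHLSW}, for
a finite source every $r>\chi$ is achievable with a suitable $s$.

\begin{stm}{Corollary 6.5}
Every achievable pair satisfies $r+s\geq hm(\E)$. Thus, for a finite
source with a mixed component, $s$ stays bounded away from zero as $r$
decreases to $\chi(\E)$. For the finite sources constructed in Cor.\
6.4 one has
$$s\geq(1-e^{-c})\log d-6\log\log d-13-r.$$
\end{stm}

\begin{pf}
Fix the seed. Before decoding, the receiver holds the message and one
half of the shared state. Their joint state depends on $\bx$ and is
supported on a fixed space of dimension at most $e^{n(r+s)}$. Taking it
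as $\xi_{\omega,\bx}$ gives a code with the same output and with
entropy at most $n(r+s)$. This proves the first assertion, and the
others follow from Theorem 4.2 and Cor.\ 6.4.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AF} R. Alicki and M. Fannes, Continuity of quantum conditional
information, {\it J. Phys. A} {\bf 37} (2004), L55--L57.

\bibitem{BN} S. Bab Hadiashar and A. Nayak, On the entanglement cost of
one-shot compression, {\it Quantum} {\bf 4} (2020), 286.

\bibitem{BCFJS} H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa, and
B. Schumacher, On quantum coding for ensembles of mixed states,
{\it J. Phys. A} {\bf 34} (2001), 6767--6785.

\bibitem{BDHSW} C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor,
and A. Winter, The quantum reverse Shannon theorem and resource
tradeoffs for simulating quantum channels, {\it IEEE Trans. Inform.
Theory} {\bf 60} (2014), 2926--2959.

\bibitem{BHLSW} C. H. Bennett, P. Hayden, D. W. Leung, P. W. Shor, and
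A. Winter, Remote preparation of quantum states, {\it IEEE Trans.
Inform. Theory} {\bf 51} (2005), 56--74.

\bibitem{BSST} C. H. Bennett, P. W. Shor, J. A. Smolin, and
A. V. Thapliyal, Entanglement-assisted capacity of a quantum channel
and the reverse Shannon theorem, {\it IEEE Trans. Inform. Theory}
{\bf 48} (2002), 2637--2655.

\bibitem{B} N. P. Brown, Topological entropy in exact $C^*$--algebras,
{\it Math. Ann.} {\bf 314} (1999), 347--367.

\bibitem{Ch} M. Choda, A $C^*$--dynamical entropy and applications to
canonical endomorphisms, {\it J. Funct. Anal.} {\bf 173} (2000),
453--480.

\bibitem{CW} M. Christandl and A. Winter, ``Squashed entanglement'': an
additive entanglement measure, {\it J. Math. Phys.} {\bf 45} (2004),
829--840.

\bibitem{DVC} W. D\"ur, G. Vidal, and J. I. Cirac, Visible compression
of commuting mixed states, {\it Phys. Rev. A} {\bf 64} (2001), 022308.

\bibitem{FR} O. Fawzi and R. Renner, Quantum conditional mutual
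information and approximate Markov chains, {\it Comm. Math. Phys.}
{\bf 340} (2015), 575--611.

\bibitem{Ha} M. Hayashi, Optimal visible compression rate for mixed
states is determined by entanglement of purification, {\it Phys. Rev.
A} {\bf 73} (2006), 060301.

\bibitem{HJPW} P. Hayden, R. Jozsa, D. Petz, and A. Winter, Structure
of states which satisfy strong subadditivity of quantum entropy with
equality, {\it Comm. Math. Phys.} {\bf 246} (2004), 359--374.

\bibitem{HJW} P. Hayden, R. Jozsa, and A. Winter, Trading quantum for
classical resources in quantum data compression, {\it J. Math. Phys.}
{\bf 43} (2002), 4404--4444.

\bibitem{Ho1} M. Horodecki, Limits for compression of quantum
information carried by ensembles of mixed states, {\it Phys. Rev. A}
{\bf 57} (1998), 3364--3369.

\bibitem{Ho2} M. Horodecki, Optimal compression for mixed signal
states, {\it Phys. Rev. A} {\bf 61} (2000), 052309.

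\bibitem{JRS} R. Jain, J. Radhakrishnan, and P. Sen, A direct sum
theorem in communication complexity via message compression, in
{\it Proc. ICALP 2003}, Lecture Notes in Comput. Sci. 2719, Springer,
2003, 300--315.

\bibitem{KP} D. Kerr and C. Pinzari, Noncommutative pressure and the
variational principle in Cuntz--Krieger-type $C^*$--algebras,
{\it J. Funct. Anal.} {\bf 188} (2002), 156--215.

\bibitem{KKL} Z. B. Khanian, K. Kuroiwa, and D. Leung, Rate-distortion
theory for mixed states, arXiv:2208.11698.

\bibitem{KW} Z. B. Khanian and A. Winter, General mixed-state quantum
data compression with and without entanglement assistance, {\it IEEE
Trans. Inform. Theory} {\bf 68} (2022), 3130--3138.

\bibitem{KI1} M. Koashi and N. Imoto, Compressibility of quantum
mixed-state signals, {\it Phys. Rev. Lett.} {\bf 87} (2001), 017902.

\bibitem{KI2} M. Koashi and N. Imoto, Operations that do not disturb
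partially known quantum states, {\it Phys. Rev. A} {\bf 66} (2002),
022318.

\bibitem{KoW} M. Koashi and A. Winter, Monogamy of quantum entanglement
and other correlations, {\it Phys. Rev. A} {\bf 69} (2004), 022309.

\bibitem{L} E. H. Lieb, Convex trace functions and the
Wigner--Yanase--Dyson conjecture, {\it Adv. Math.} {\bf 11} (1973),
267--288.

\bibitem{MP} M. B. Marcus and G. Pisier, {\it Random Fourier Series
with Applications to Harmonic Analysis}, Princeton University Press,
1981.

\bibitem{NS} S. Neshveyev and E. St{\o}rmer, The variational principle
for a class of asymptotically abelian $C^*$--algebras, {\it Comm. Math.
Phys.} {\bf 215} (2000), 177--196.

\bibitem{OP} M. Ohya and D. Petz, {\it Quantum Entropy and Its Use},
Springer, 1993.

\bibitem{Pr} J. Preskill, {\it Lecture Notes for Physics 229: Quantum
Information and Computation}, California Institute of Technology, 1998.

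\bibitem{S} B. Schumacher, Quantum coding, {\it Phys. Rev. A} {\bf 51}
(1995), 2738--2747.

\bibitem{SWW} B. Schumacher, M. Westmoreland, and W. K. Wootters,
Limitation on the amount of accessible information in a quantum
channel, {\it Phys. Rev. Lett.} {\bf 76} (1996), 3452--3455.

\bibitem{T} J. A. Tropp, User-friendly tail bounds for sums of random
matrices, {\it Found. Comput. Math.} {\bf 12} (2012), 389--434.

\bibitem{V} D. Voiculescu, Dynamical approximation entropies and
topological entropy in operator algebras, {\it Comm. Math. Phys.}
{\bf 170} (1995), 249--281.

\bibitem{W1} A. Winter, Compression of sources of probability
distributions and density operators, arXiv:quant-ph/0208131.

\bibitem{W2} A. Winter, Tight uniform continuity bounds for quantum
entropies: conditional entropy, relative entropy distance and energy
constraints, {\it Comm. Math. Phys.} {\bf 347} (2016), 291--313.

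\end{thebibliography}

\end{document}
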